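# The second Cheeger constant of the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second Cheeger constant of a ball in $\mathbb R^N$, $N\ge3$, is shown to equal the Cheeger constant of a half-ball, and the optimal couple is shown to be unique up to rotations. As a consequence, second Dirichlet eigenfunctions of the $p$-Laplacian in a ball become odd as $p\to1$.

## 1. Introduction

Rearranging a sign-changing function on concentric spheres moves its positive and negative parts towards opposite poles. For nodal problems in a ball this gives axial symmetry, but it does not show that the two parts are congruent. We prove that they are for the second Cheeger problem, in every dimension $N\ge3$. More precisely:

1. we identify the second Cheeger constant of the ball (Theorem 1.1);
2. we determine all the optimal couples (Theorem 1.2);
3. we find the limit as $p\to1$ of the second eigenfunctions of the $p$-Laplacian (Corollary 1.3).

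The problem is stated in Section 1.1, and earlier work is reviewed in Section 1.2. Sections 1.3 and 1.4 contain the results and an outline of the argument.

### 1.1. The second Cheeger constant

For a bounded open set $\Omega\subset\mathbb R^N$, let
$$
h_1(\Omega)=\inf_{E}\frac{P(E)}{|E|},\qquad h_2(\Omega)=\inf_{E\cap F=\emptyset}\max\Big\{\frac{P(E)}{|E|},\frac{P(F)}{|F|}\Big\}.
$$
Here $E,F\subset\Omega$ have positive measure, and $P$ is the perimeter in $\mathbb R^N$. Both infima are attained. Their minimizers are called *Cheeger sets* and *optimal couples*, respectively.

Let $\lambda_k(p;\Omega)$ be the variational Dirichlet eigenvalues of the $p$-Laplacian. For Lipschitz domains, Kawohl and Fridman [13] and Parini [15] proved, respectively, that
$$
\lim_{p\to1}\lambda_1(p;\Omega)=h_1(\Omega),\qquad \lim_{p\to1}\lambda_2(p;\Omega)=h_2(\Omega).\tag{1.1}
$$

Let $B$ be the open unit ball and $B^+=B\cap\{x_N>0\}$. Being convex, $B^+$ has a unique Cheeger set [1], which we call $K$. The couple $(K,-K)$ shows that $h_2(B)\le h_1(B^+)$.

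### 1.2. State of the art

For $p=2$, the nodal domains of a second eigenfunction of $B$ are half-balls. Anoop, Drábek and Sasi [2, Remark 4.2] list the corresponding statement for $p\neq2$ as an open problem. Second eigenfunctions are known not to be radial, by [5] in the disc and by [2] in all dimensions. It is also known that
$$
\lambda_2(p;B)\le\dots\le\lambda_{N+1}(p;B)\le\lambda_1(p;B^+),\tag{1.2}
$$
see [3] and, for the eigenvalues defined through the cogenus, [6].

By (1.1), the case $p=1$ of the problem asks whether $h_2(B)=h_1(B^+)$. The disc was treated by Parini [15] and by Bobkov and Parini [7]. In the plane, free boundaries are circular arcs of a known radius. In higher dimensions, rotationally invariant free boundaries are Delaunay hypersurfaces [8], and they carry an additional parameter. We know of no dimension $N\ge3$ in which $h_2(B)$ had been determined.

### 1.3. Main results

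**Theorem 1.1.** *For every $N\ge3$ we have $h_2(B)=h_1(B^+)$.*

**Theorem 1.2.** *Let $N\ge3$ and let $(E,F)$ be an optimal couple of $B$. Then there is $\mathcal R\in O(N)$ such that $E=\mathcal RK$ and $F=-\mathcal RK$, up to null sets.*

**Corollary 1.3.** *Let $N\ge3$. As $p\to1$, the eigenvalues $\lambda_2(p;B),\dots,\lambda_{N+1}(p;B)$ all converge to $h_1(B^+)$. Let $p_j\to1$, and let $u_j$ be second eigenfunctions with $\|u_j\|_{p_j}=1$. Then, up to a subsequence and a rotation,*
$$
u_j\longrightarrow\frac{\chi_K-\chi_{-K}}{2|K|}\quad\text{in }L^1(B).
$$

These results settle the case $p=1$. We do not prove oddness of second eigenfunctions for a fixed $p>1$.

### 1.4. Comments on the proof

We first rearrange $\chi_F-\chi_E$ on spheres, in the spirit of the symmetry results for nodal solutions in [4]. We then show that the two sets meet along a spherical cap, and that each is joined to $\partial B$ by a nodoid.

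The main task is to prove that the cap is flat. The curvature of the cap fixes the ratio of the parameters of the two nodoids. We show that this ratio is too large for both sets to have the same Cheeger ratio.

This step is quantitative. Monotonicity in the dimension reduces it to eight ranges of $N$, and then to evaluations of elementary functions, recorded in Tables 1 and 2.

Section 2 fixes the notation, and Section 3 describes symmetric optimal couples. Section 4 bounds $h_1(B^+)$, and Section 5 estimates the energy of sets bounded by nodoids. Theorem 1.1 is proved in Section 6, and the other two statements in Section 7.

## 2. Preliminaries and notation

### 2.1. Basic notation

We set $n=N-1\ge2$, and write $x=(x',z)\in\mathbb R^n\times\mathbb R$ and $s=|x'|$. The volume of the unit ball of $\mathbb R^n$ is $\omega$. Throughout,
$$
h=h_2(B),\qquad H=\frac hn,\qquad Q=h-n,\qquad \mathcal E(E)=P(E)-h|E|.
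$$
A couple is optimal exactly when both energies are nonpositive. No couple has two negative energies.

By the isoperimetric inequality, if $|E|>0$ and $\mathcal E(E)\le0$, then
$$
|E|\ge (N/h)^N|B|,\qquad P(E)\ge (N/h)^nN|B|.\tag{2.1}
$$
One set of a couple has volume at most $|B|/2$. Hence $h>N$, that is, $Q>1$. For sets of finite perimeter we refer to [14].

### 2.2. Spherical symmetrization

Let $E^*$ be the set that meets each sphere $\{|x|=t\}$ in an open cap centred at $te_N$, with the same area as $E\cap\{|x|=t\}$. We use the following special case of results of Cagnetti, Perugini and Stöger [9, Theorems 1.1 and 1.2].

**Theorem 2.1.** *If $E\subset B$ has finite perimeter, then $|E^*|=|E|$ and $P(E^*)\le P(E)$. Suppose that the angular radius of the caps is locally absolutely continuous in $t\in(0,1)$ and takes values in $(0,\pi)$ there. Then $P(E^*)=P(E)$ implies that $E=\mathcal RE^*$ almost everywhere, for some $\mathcal R\in O(N)$.*

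If $(E,F)$ is optimal, so is $(-E^*,F^*)$. Optimal couples of this form are called *symmetric*.

### 2.3. Hypersurfaces of revolution

The *profile* of a set of revolution is its boundary in the half-plane $\{(s,z):s\ge0\}$. We parametrize it by arclength, with outer normal $(\sin\vartheta,\cos\vartheta)$ and tangent $(\cos\vartheta,-\sin\vartheta)$. For the lower set of a symmetric couple, these conventions are applied to its mirror image in $\{z=0\}$.

The sum of the principal curvatures is $\mathsf H=\vartheta'+(n-1)\sin\vartheta/s$. The classical first integral (see [12]) is
$$
\Phi=Hs^n-s^{n-1}\sin\vartheta,\qquad \Phi'=(h-\mathsf H)s^{n-1}s'.\tag{2.2}
$$
An arc is *free* if $\mathsf H=h$ on it. On a free arc, $\Phi$ is constant and
$$
\vartheta'=H+(n-1)\Phi s^{-n}.\tag{2.3}
$$
If $\Phi=0$, the arc lies on a circle of radius $1/H$ centred on the axis, with the set on its inner side.

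If $\Phi=C>0$, the arc lies on a *nodoid*. With $w=\sin\vartheta$, the radius $s=s(w)$ is then the positive root of $Hs-Cs^{1-n}=w$. Setting $u=nCs^{1-n}$, we have
$$
hs=nw+u,\qquad R:=\frac1{\vartheta'}=\frac{ds}{dw}=\frac{s}{w+u}.\tag{2.4}
$$
In particular $0<R<1$, and $R-1/h$ has the sign of $w$.

### 2.4. Caps and drops

A spherical cap with base radius $\rho$ and angular radius $\alpha$ has area $\omega\rho^na(\alpha)$, where
$$
a(\alpha)=\frac n{\sin^n\alpha}\int_0^\alpha\sin^{n-1}\vartheta\,d\vartheta,\qquad a(0)=1.
$$
If $\alpha\le\pi/2$ and $w=\sin\alpha$, the volume between the cap and its base is $\omega\rho^Nd(w)$, where $d$ is the odd function
$$
d(w)=\int_0^1\frac{w\tau^{n+1}}{\sqrt{1-w^2\tau^2}}\,d\tau .
$$
For $\alpha<\pi/2$ we also have $a=n\int_0^1\tau^{n-1}(1-w^2\tau^2)^{-1/2}d\tau$. Differentiation and integration by parts give $d'>0$ and
$$
\frac{da}{dw}=nwd',\qquad a=\frac1{\sqrt{1-w^2}}-w^2d',\qquad Nd=\frac w{\sqrt{1-w^2}}-wd'.\tag{2.5}
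$$
We shall use Wallis' inequality $\int_0^{\pi/2}\sin^k\vartheta\,d\vartheta\ge\sqrt{\pi/(2k+2)}$, valid for real $k\ge0$. With $a_0=a(\pi/2)$, we have
$$
N|B|=2\omega a_0,\qquad Nd(1)=a_0\ge\sqrt{\pi n/2}.\tag{2.6}
$$

**Definition 2.2.** Let $0<\alpha<\pi$ and $\alpha<\vartheta_0<2\pi$. The *drop* $D(\alpha,\vartheta_0)$ is the set whose profile is the $C^1$ curve made of:

- the unit circle, for $0\le\vartheta\le\alpha$;
- the nodoid with $C=(H-1)\sin^n\alpha$, for $\alpha\le\vartheta\le\vartheta_0$;
- an arc of a circle centred on the axis, along which $\vartheta$ goes from $\vartheta_0$ to $\pi$.

The last piece generates the *lower cap* of the drop. It is a flat disc when $\vartheta_0=\pi$.

## 3. Structure of symmetric optimal couples

An optimal couple is *adjusted* if each set minimizes $\mathcal E$ among the subsets of $B$ disjoint from the other. By (2.1) and compactness, $\mathcal E(E)+\mathcal E(F)$ attains its minimum among optimal couples. Every minimizer is adjusted, and its symmetrization is again a minimizer.

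The first part of the next proof follows Caroccia [10] and Bobkov and Parini [7, Section 3].

**Lemma 3.1.** *Let $(E,F)$ be symmetric and adjusted. Then $\partial E$ and $\partial F$ are $C^1$ hypersurfaces with bounded mean curvature. Each profile consists of finitely many arcs with endpoints on the axis, which are $C^{1,1}$ away from the axis. The function $|x|$ is nonincreasing along each arc, and its ranges on different arcs of the same profile are disjoint.*

*Proof.* Let $G$ be a bounded set of finite perimeter, and let $G_0=G\cap B$. Then
$$
P(G_0\setminus F)+P(F\setminus G_0)\le P(G_0)+P(F)\le P(G)+P(F).
$$
Adding $\mathcal E(E)\le\mathcal E(G_0\setminus F)$ and $\mathcal E(F)\le\mathcal E(F\setminus G_0)$, we find
$$
P(E)\le P(G)+h|E\triangle G|.
$$
By [14, Chapters 21 and 28], $\partial E$ is $C^1$ outside a singular set of dimension at most $N-8$, and $|\mathsf H|\le h$.

By symmetry the singular set lies on the axis. There every tangent cone is a minimal cone of revolution, hence a hyperplane, so the singular set is empty. The $C^{1,1}$ regularity of the profile follows from the bound on $\mathsf H$. The same holds for $F$, and we take both sets open.

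The function $\chi_F$ is nonincreasing in the polar angle $\theta$. Hence $\sin(\vartheta-\theta)\ge0$, which means that $|x|'\le0$. For the same reason, the profile meets each half-circle $\{|x|=t\}$ in a connected set. The remaining claims follow. $\square$

**Proposition 3.2.** *Let $(E,F)$ be symmetric and adjusted. Then $\mathcal E(E)=\mathcal E(F)=0$. Up to exchanging the sets and reflecting, there is $\kappa\in[0,H)$ for which one of the following holds.*

*(a) A ball of radius $1/\kappa$ is a component of $F$, and its boundary lies in $\partial E$.*

*(b) For some $\beta\in[0,\pi)$, we have $F=D(\alpha_-,\pi-\beta)$, and the mirror image of $E$ is $D(\alpha_+,\pi+\beta)$. The two sets touch along their lower caps, which coincide and have base radius $\rho>0$. Moreover,*
$$
\sin\beta=\kappa\rho,\qquad (H-1)\sin^n\alpha_\pm=(H\pm\kappa)\rho^n.\tag{3.1}
$$

*Proof.* We call an arc of a profile *complete* if it joins two points of the axis.

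**Step 1: No complete arc is free or lies on $\partial B$.** On a complete free arc $\Phi=0$, so the arc generates a sphere of radius $1/H$ with the set on its inner side. The part of the set inside this sphere is a union of components. Since $1/H<N/h$, it has positive energy by (2.1). Removing it would lower the energy, which is impossible.

Suppose next that $\partial B\subset\partial F$. Then $P(F)=N|B|+P(B\setminus F)$, and $B\setminus F\supset E$. The isoperimetric inequality and (2.1) give
$$
N|B|+N(N/h)^n|B|\le P(F)\le h|B|,
$$
so that $N(N/h)^n\le Q-1$. This contradicts inequality (4.2) below, whose proof does not use the present section. The same applies to $E$.

**Step 2: The first variation.** Let $\delta\mathcal E(E)$ and $\delta\mathcal E(F)$ be the first variations with respect to vector fields compactly supported in $B$.

Neither of them vanishes. Otherwise the part in $B$ of each arc would be free and would end on the axis, so $\Phi=0$ there. On $\partial B$ we have $\Phi=(H-1)s^n$, so the whole arc would be free, against Step 1.

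No flow can make both energies negative. It follows that both energies vanish and that
$$
\theta_0\,\delta\mathcal E(E)+(1-\theta_0)\,\delta\mathcal E(F)=0\quad\text{for some }\theta_0\in(0,1).\tag{3.2}
$$

Let $\Gamma\subset\partial E\cap\partial F$ be the common support of the two first variations, viewed in the half-plane. It is nonempty and has no isolated points. It is compact in $B$, because two disjoint $C^1$ subsets of $B$ cannot touch on $\partial B$. Both profiles are free in $B\setminus\Gamma$.

Almost everywhere on $\Gamma$, the two normals are opposite, and so are the two mean curvatures. By (3.2),
$$
\mathsf H_F=-\mathsf H_E=n\kappa\quad\text{a.e. on }\Gamma,
$$
for a constant $\kappa$ with $|\kappa|<H$. We may assume that $\kappa\ge0$.

**Step 3: Gaps.** Order each profile by its parametrization, listing its arcs by decreasing $|x|$. The two orders agree on $\Gamma$. This is clear for points with different $|x|$. Two points with the same $|x|$ are joined by a circular arc that lies in both profiles, and the tangents agree along it.

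A *gap* is a pair of free arcs, one in each profile, joining two consecutive points of $\Gamma$. We claim that there is no gap on which $\Phi_E\ge0$ and $\Phi_F\ge0$.

On such a gap, (2.3) shows that the two tangents turn strictly in opposite directions. However, the angle between each tangent and $-x$ stays in $[-\pi/2,\pi/2]$. The total turning is therefore determined by the endpoints and the tangents there, and these are the same for both arcs. This proves the claim.

**Step 4: Conclusion.** Let $Y$ be the last point of $\Gamma$. After $Y$ both arcs are free up to the axis, so $\Phi_E(Y)=\Phi_F(Y)=0$. Since $\Phi_E+\Phi_F=2Hs^n$ on $\Gamma$, the point $Y$ lies on the axis. It is not isolated in $\Gamma$, so it is the final point of both arcs. By Step 1 there are no later arcs.

Near $Y$ both profiles are graphs over $s$, and (2.2) gives $\Phi_E,\Phi_F\ge0$. By Step 3, $\Gamma$ contains a nontrivial arc ending at $Y$. Let $X$ be the initial point of the largest such arc.

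On this arc (2.2) gives $\Phi_E=(H+\kappa)s^n$ and $\Phi_F=(H-\kappa)s^n$. Hence it generates a spherical cap of curvature $\kappa$. If $X$ is on the axis, we are in case (a).

Otherwise $\Phi_E,\Phi_F>0$ near $X$, so gaps cannot accumulate at $X$. Just before $X$ both profiles are therefore nodoids. Followed backwards, they cannot reach the axis, and by Step 3 they cannot return to $\Gamma$. They thus reach $\partial B$, tangentially, and stay on it because $|x|$ is monotone. This is case (b), and (3.1) follows from the constancy of $\Phi$ on the nodoids. $\square$

Applying the proposition to a symmetric minimizer of $\mathcal E(E)+\mathcal E(F)$, we obtain the following.

**Corollary 3.3.** *Every optimal couple is adjusted, and both of its energies vanish.*

## 4. The Cheeger constant of half-balls

Let $Q_n=h_1(B^+)-n$, where $B^+\subset\mathbb R^{n+1}$. Thus $Q\le Q_n$.

**Lemma 4.1.** *The sequence $Q_n$ is nondecreasing.*

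*Proof.* Let $E\subset B^+\subset\mathbb R^{n+2}$ have finite perimeter. The slice $E_t=E\cap\{x_1=t\}$ lies in a half-ball of radius $\sqrt{1-t^2}$. By the coarea formula and the divergence theorem,
$$
\begin{aligned}
(n+Q_n)|E|&\le\int_{-1}^1\sqrt{1-t^2}\,P(E_t)\,dt=\int_{\partial^*E}\sqrt{1-x_1^2}\sqrt{1-\nu_1^2}\\
&\le\int_{\partial^*E}(1-x_1\nu_1)=P(E)-|E|.\qquad\square
\end{aligned}
$$

**Proposition 4.2.** *For each row of Table 1, we have $Q_n\le q$ whenever $m\le n\le m'$.*

| $m$ | $m'$ | $q$ | $c$ | $L$ | $\sigma$ | upper bound in (4.1) |
|---|---|---|---|---|---|---|
| 2 | 2 | 2.31 | 1/3 | 1/6 | 0.85 | 2.303 |
| 3 | 4 | 2.49 | 1/3 | 1/6 | 0.85 | 2.482 |
| 5 | 6 | 2.63 | 1/3 | 1/6 | 0.85 | 2.625 |
| 7 | 10 | 2.82 | 0.30 | 0.16 | 0.88 | 2.815 |
| 11 | 16 | 3.00 | 0.26 | 0.15 | 0.91 | 2.996 |
| 17 | 30 | 3.25 | 0.21 | 0.13 | 0.94 | 3.248 |
| 31 | 60 | 3.55 | 0.16 | 0.105 | 0.96 | 3.543 |
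| 61 | $\infty$ | 3.85 | | | | |

*Table 1.*

*Proof.* By Lemma 4.1 it is enough to consider $n=m'$.

**Step 1: The first seven rows.** Let $s_1=\sqrt{1-c^2}$. We use the union of $B\cap\{z\ge c\}$, the cylinder $\{s<s_1,\ L\le z\le c\}$, and the truncated cone with radii $\sigma s_1$ at $z=0$ and $s_1$ at $z=L$. With $a=a(\arccos c)$, this set gives
$$
Q_n\le\frac{a+\dfrac{n(c-L)}{s_1}+\sigma^n+(1-\sigma^n)\sqrt{1+\dfrac{L^2}{s_1^2(1-\sigma)^2}}}{\dfrac{a-c}N+c-L+\dfrac{L(1-\sigma^N)}{N(1-\sigma)}}-n.\tag{4.1}
$$
For even $n$, the number $a=a^{(n)}$ is given by
$$
a^{(2)}=\frac2{1+c},\qquad a^{(n+2)}=\frac{n+2}{n+1}\cdot\frac{a^{(n)}-c}{1-c^2}.
$$
Its values in the seven rows are $1.5$, $1.75$, $1.9125$, $2.236\ldots$, $2.651\ldots$, $3.385\ldots$ and $4.545\ldots$. Substitution gives the last column.

**Step 2: The last row.** Take $c=1.4/\sqrt n$ and $L=1/\sqrt n$. Replace the cone by $\{s<s_1(z/L)^{2/n},\ 0<z<L\}$, and call the resulting set $T$. Using $\sqrt{1+t^2}\le1+t^2/2$ on the new piece, we get
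$$
\frac{P(T)}{\omega s_1^n}\le a+\frac n{s_1}\Big(c-L+\frac L{3-2/n}\Big)+\frac2{nL},\qquad \frac{|T|}{\omega s_1^n}=\frac{a-c}N+c-\frac{2L}3 .
$$
As $n\to\infty$, we have $a/\sqrt n\to M:=e^{0.98}\int_{1.4}^\infty e^{-t^2/2}dt>0.539$. Hence, for $q=3.85$,
$$
\limsup_{n\to\infty}\frac{\sqrt n\,\big(P(T)-(n+q)|T|\big)}{\omega s_1^n}\le1.4-(q-1)M+\frac{11}{15}(0.98-q)+\frac{20}9<0.
$$
So $Q_n\le3.85$ for all large $n$, and therefore for all $n$. $\square$

From now on, $(m,m',q)$ denotes the row that contains $n$. Let
$$
Z_n=\frac qn\Big(1+\frac qn\Big)^{n-1},\qquad Z=Z_m .
$$
In every row $2<Z<3.2$.

**Lemma 4.3.** *We have $Z_n\le Z$, and*
$$
N(N/h)^n>Q-1.\tag{4.2}
$$

*Proof.* From $\log t\le(t-1/t)/2$ for $t\ge1$, we get
$$
\frac{d}{dn}\log Z_n\le\frac{q^2/2-n}{n(n+q)}.
$$
This proves $Z_n\le Z$ when $m\ge5$. In the second row, $Z_4<2.7<Z_3$. Next,
$$
N\Big(\frac Nh\Big)^n\ge N\Big(\frac N{n+q}\Big)^n=\Big(1+\frac1n\Big)^n\frac N{n+q}\cdot\frac q{Z_n},
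$$
and the right-hand side is at least its value at $n=m$. In the eight rows this value exceeds
$$
1.45,\quad1.54,\quad1.80,\quad1.90,\quad2.20,\quad2.42,\quad2.96,\quad3.99,
$$
respectively. Each of these is larger than $q-1$. $\square$

## 5. The energy of a drop

### 5.1. A formula for the energy

Consider a drop $D=D(\alpha,\vartheta_0)$ with $|\vartheta_0-\pi|<\pi/2$. Let $w_0=\sin\vartheta_0$, and let $\rho$ and $u_0$ be the values of $s$ and $u$ at $\vartheta_0$. The rim of the lower cap has height
$$
t=\cos\alpha-\int_\alpha^{\vartheta_0}Rw\,d\vartheta .
$$
Minkowski's identities $\int_{\partial D}x\cdot\nu=N|D|$ and $\int_{\partial D}\mathsf H\,x\cdot\nu=nP(D)$ give
$$
N\mathcal E(D)=P(D)-\int_{\partial D}(h-\mathsf H)\,x\cdot\nu .
$$
The factor $h-\mathsf H$ equals $Q$ on the upper cap, $0$ on the nodoid, and $nC\rho^{-n}$ on the lower cap. Hence
$$
N\mathcal E(D)=P(D)-n\omega C\,\big(a(\alpha)+N\rho\,d(w_0)-t\big).\tag{5.1}
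$$
Computing $P(D)$, we find $N\mathcal E(D)=n\omega C\,G(\alpha,\vartheta_0)$, where
$$
G(\alpha,\vartheta_0)=\int_\alpha^{\vartheta_0}R\Big(\frac nu-w\Big)d\vartheta+\cos\alpha-\Big(1-\frac1Q\Big)a(\alpha)+\frac\rho{u_0}a(|\pi-\vartheta_0|)-N\rho\,d(w_0).
$$
By (2.4), (2.5) and the identity $\frac d{dw}(s/u)=nR/u$,
$$
\frac{\partial G}{\partial w_0}=-N\,d'(w_0)\,\big(s(w_0)-w_0R(w_0)\big).\tag{5.2}
$$
This derivative is negative, because $s-wR=uR$. For a flat lower cap we write
$$
g(\alpha):=G(\alpha,\pi)=\int_\alpha^{\pi}R\Big(\frac nu-w\Big)d\vartheta+\cos\alpha-\Big(1-\frac1Q\Big)a(\alpha)+\frac1h .
$$
The angles $\alpha$ and $\pi-\alpha$ give the same nodoid. Since $R<1$, it follows that
$$
g(\pi-\alpha)\le g(\alpha)\qquad\text{for }0<\alpha\le\pi/2.\tag{5.3}
$$

### 5.2. A lower bound for the slope

In this subsection $0<\alpha<\pi/2$, and we write $c=\cos\alpha$, $s_1=\sin\alpha$ and $\xi=c\sqrt n$.

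**Lemma 5.1.** *The function $\Delta=(1-c\,a(\alpha))/s_1^2$ satisfies $\Delta\ge\frac12-c\sqrt{n/27}$. Consequently,*
$$
\frac{a(\alpha)}{\sqrt n}\le\frac1{2\xi}+\frac1{\sqrt{27}}+\frac1{3n}.\tag{5.4}
$$

*Proof.* We regard all quantities as functions of $c$. From $a'=-n\Delta$ we obtain $cs_1^2\Delta'=(1+Nc^2)\Delta-1$. Let $k=\sqrt{n/27}$ and $\psi=\Delta-\frac12+kc$. Then
$$
\Big(\frac{s_1^{n+2}\psi}{c}\Big)'=-\frac{s_1^n}{c^2}\Big(\frac12-\frac N2c^2+(n+2)kc^3\Big).
$$
The last bracket is at least $\frac12-\frac{N^3}{2n(n+2)^2}\ge0$. Since $s_1^{n+2}\psi\to0$ as $c\to1$, we get $\psi\ge0$.

Solving for $a$ gives $a/\sqrt n\le\frac1{2\xi}+\frac1{\sqrt{27}}+\frac1n\big(\frac\xi2-\frac{\xi^2}{\sqrt{27}}\big)$. The last bracket is less than $1/3$. $\square$

Define
$$
f(v)=\frac{1+2v}{v(1+v)^3},\qquad \ell(v)=\frac1{(1+v)(1+2v)}+\frac{3v}{(1+v)^2},
$$
and write $\ell=\ell(q)$. In every row $0.5<\ell<0.7$. For $\xi>0$, let
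$$
\begin{aligned}
J(\xi)&=f(q)\Big(\sqrt{\frac{\pi}{2\ell+3/m}}\;e^{\ell\xi^2/2}+\xi+\frac{\ell\xi^3}3\Big),\\
U(\xi)&=\frac{\sqrt2-1}\xi-\frac{1-1/q}{\sqrt{27}}+J(\xi),\\
V(\xi)&=\frac{0.63}\xi+\frac\xi{q(1+q)}+1.3\,\xi^2J(\xi).
\end{aligned}
$$
The functions $\sqrt m\,U+V/\sqrt m$ and $2\sqrt m\,U$ are convex. Each is therefore bounded below using its values at three points that bracket its minimum.

For the first function, the minimum points in the eight rows are close to
$$
1.05,\quad1.13,\quad1.20,\quad1.29,\quad1.37,\quad1.49,\quad1.62,\quad1.76,
$$
and the minima are approximately
$$
1.39,\quad1.32,\quad1.35,\quad1.34,\quad1.41,\quad1.45,\quad1.60,\quad1.85 .
$$
The minimum of the second function is $1.28\ldots$ in the first row, and exceeds that of the first function in the other rows. Thus both functions are at least the number $\mu$ listed in Table 2 below.

**Proposition 5.2.** *With $\lambda=\log\big((H-1)\sin^n\alpha\big)$, we have*
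$$
-\frac{dg}{d\lambda}\ge\mu\sin^2\alpha\qquad\text{for }0<\alpha<\pi/2 .
$$

*Proof.* At $\vartheta=\alpha$ we have $u=Qs_1$ and $R=1/(1+Q)$. Also $d\alpha/d\lambda=s_1/(nc)$. Therefore $-dg/d\lambda=I_1+I_2$, where
$$
I_1=\frac{s_1^2}c\Big[\Big(1-\frac1Q\Big)\Delta+\frac1{Q(1+Q)s_1^2}+\frac Q{n(1+Q)}\Big],\qquad
I_2=-\int_\alpha^\pi\partial_\lambda\Big[R\Big(\frac nu-w\Big)\Big]d\vartheta .
$$

**Step 1: Estimate of $I_1$.** With $\zeta=1+1/Q$, we have
$$
\frac12\Big(1-\frac1Q\Big)+\frac1{Q(1+Q)}+\frac Q{n(1+Q)}=\frac\zeta2+\frac{1+1/n}\zeta-1\ge\sqrt{2+\frac2n}-1 .
$$
For $n\ge2$, the right-hand side is at least $\sqrt2-1+0.63/n$. Lemma 5.1, together with $s_1^{-2}\ge1+c^2$ and $1<Q\le q$, gives
$$
\frac{I_1}{s_1^2}\ge\frac{\sqrt2-1+0.63/n}c-\Big(1-\frac1q\Big)\sqrt{\frac n{27}}+\frac c{q(1+q)}.\tag{5.5}
$$

**Step 2: The integrand of $I_2$.** At fixed $w\in(0,1]$, (2.4) gives $\partial_\lambda u=uHR$ and $R=(nw+u)/(h(w+u))$. Hence
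$$
-\partial_\lambda\Big[R\Big(\frac nu-w\Big)\Big]=\frac R{(w+u)^2}\Big[\frac{nw(w+2u)}u+u-\frac{n-1}nw^2u\Big]\ge nw\,\varphi(w),
$$
where
$$
\varphi(w)=\frac{(n+v)f(v)}{(n+Q)w^2},\qquad v=\frac uw .
$$
The number $v$ is determined by $w^nv(n+v)^{n-1}=s_1^nQ(n+Q)^{n-1}$. It increases with $Q$, while $(n+v)f(v)$ decreases in $v$. To bound $\varphi$ from below, we may therefore replace $Q$ by $q$.

Then $\varphi(s_1)=f(q)/s_1^2$, and $v\le q$ exactly when $w\ge s_1$. From $d\log v/d\log w=-(n+v)/(1+v)$ we compute
$$
\frac{d\log\varphi}{d\log w}=(n-2)\ell(v)+\frac{3v^2}{(1+v)^2(1+2v)}.
$$
The last term lies in $[0,1/3]$. The function $\ell(v)$ decreases on $[1,\infty)$ and is at least $\ell(1)$ on $[0,1]$. With $\gamma=(n-2)\ell$, we obtain
$$
\varphi(w)\ge\frac{f(q)}{s_1^2}\Big(\frac w{s_1}\Big)^{\gamma}\ \ \text{for }w\ge s_1,\qquad
\varphi(w)\ge\frac{f(q)}{s_1^2}\Big(\frac w{s_1}\Big)^{\gamma}w^{1/3}\ \ \text{for all }w\in(0,1].
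$$

**Step 3: Integration.** On $[\alpha,\pi/2]$ we use the first bound, together with $(w/s_1)^\gamma\ge1+\gamma(c^2-\cos^2\vartheta)/2$. On $[\pi/2,\pi]$ we use the second bound and Wallis' inequality. This yields
$$
\frac{I_2}{s_1^2}\ge nf(q)\Big[\frac{c\,(1+\gamma c^2/3)}{s_1^4}+\frac1{s_1^{4+\gamma}}\sqrt{\frac\pi{2\ell n+3}}\Big].
$$
Since $\ell<0.7$, we have
$$
s_1^{-4-\gamma}\ge e^{\ell\xi^2/2+(2-\ell)c^2}\ge e^{\ell\xi^2/2}(1+1.3c^2)
$$
and
$$
\frac{1+\gamma c^2/3}{s_1^4}\ge\Big(1+\frac{\ell\xi^2}3\Big)\frac{1-2\ell c^2/3}{(1-c^2)^2}\ge\Big(1+\frac{\ell\xi^2}3\Big)(1+1.3c^2).
$$
Thus $I_2/s_1^2\ge\sqrt n\,J(\xi)(1+1.3\,\xi^2/n)$. Adding (5.5), we get
$$
-\frac1{s_1^2}\frac{dg}{d\lambda}\ge\sqrt n\,U(\xi)+\frac{V(\xi)}{\sqrt n}.
$$
If $V\le mU$, the right-hand side is nondecreasing in $n\ge m$, so it is at least $\sqrt m\,U+V/\sqrt m$. Otherwise it is at least $(\sqrt n+m/\sqrt n)U\ge2\sqrt m\,U$. In both cases it is at least $\mu$. $\square$

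## 6. Proof of Theorem 1.1

We first collect the remaining numerical facts. For each row, define
$$
Y=\Big[\frac{Zq}{m+q}\Big(\frac{m+1}{m+2}\Big)^m\Big]^{1/m'},\qquad \Theta=\frac{\sqrt{2\pi}}q\Big(\frac{m'+1}{m'+q}\Big)^{m'} .
$$
The square bracket is less than $1$ in every row. For $m'=\infty$ we take the limits $Y=1$ and $\Theta=\sqrt{2\pi}\,e^{1-q}/q$.

For $r\in(0,1)$ and $\varepsilon=(1-r)/(1+r)$, let
$$
\begin{aligned}
A(r)&=\frac1{2\sqrt{m(1-r^{2/m})}}+\frac1{\sqrt{27}}+\frac1{3m},\\
S(r)&=\frac{Y\varepsilon}{\sqrt{1-\bar w^2}},\qquad\text{where }\ \bar w=\varepsilon\Big(\frac Z{1+\varepsilon}\Big)^{1/m},\\
\Lambda_m(r)&=\frac m4\big[(1+\varepsilon)^{2/m}-(1-\varepsilon)^{2/m}\big].
\end{aligned}
$$
We put $S=\infty$ if $\bar w\ge1$. The function $A$ is increasing and $S$ is nonincreasing. For the numbers $r_1<r_2$ of Table 2, set
$$
T_1=r_1\Big(A(r_1)+\sqrt{\frac\pi2}\Big),\qquad T_2=r_2\Big(A(r_2)+\frac{S(r_1)}{\sqrt m}\Big),\qquad T_3=\frac{S(r_2)}{\Lambda_m(r_2)}.
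$$

| $m$ | $r_1$ | $r_2$ | $T_1\le$ | $T_2\le$ | $\Theta\ge$ | $T_3\le$ | $\mu$ |
|---|---|---|---|---|---|---|---|
| 2 | 0.25 | 0.35 | 0.506 | 0.474 | 0.525 | 1.12 | 1.27 |
| 3 | 0.18 | 0.26 | 0.344 | 0.340 | 0.354 | 1.24 | 1.31 |
| 5 | 0.14 | 0.23 | 0.255 | 0.260 | 0.271 | 1.15 | 1.33 |
| 7 | 0.105 | 0.17 | 0.186 | 0.190 | 0.192 | 1.26 | 1.33 |
| 11 | 0.08 | 0.135 | 0.1381 | 0.1375 | 0.1409 | 1.27 | 1.39 |
| 17 | 0.055 | 0.093 | 0.0931 | 0.0924 | 0.0942 | 1.38 | 1.44 |
| 31 | 0.036 | 0.065 | 0.0599 | 0.0594 | 0.0604 | 1.44 | 1.58 |
| 61 | 0.022 | 0.043 | 0.0361 | 0.0364 | 0.0376 | 1.56 | 1.84 |

*Table 2.*

In every row,
$$
T_1<\Theta,\qquad T_2<\Theta,\qquad T_3<\mu.\tag{6.1}
$$

**Proposition 6.1.** *In Proposition 3.2, case (b) holds with $\kappa=0$.*

*Proof.* Suppose that $\kappa>0$.

**Step 1: Case (b) holds with $\beta<\pi/2$.** Otherwise $\partial E\cap\partial F$ contains half of the boundary of a ball $B'$ of radius $1/\kappa$.

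In case (a), $\mathcal E(B')\le0$, because the couple is adjusted. In case (b), $\sin\vartheta\le\kappa s$ on the nodoid and on the upper cap of $F$, so $F\subset B'$. In both cases (2.1) gives $1/\kappa\ge N/h$.

Since $P(E\cup F)\ge N|E\cup F|$, we find
$$
N(N/h)^n|B|\le2\mathcal H^n(\partial E\cap\partial F)=h|E\cup F|-P(E\cup F)\le(Q-1)|B| .
$$
This contradicts (4.2).

**Step 2: Comparison of the two drops.** Let $s_\pm,R_\pm$ refer to the two nodoids, and let $b=\sin\beta$. We have $G(\alpha_\pm,\pi\pm\beta)=0$. By (5.2), $g(\alpha_+)<0$ and
$$
g(\alpha_-)-g(\alpha_+)=N\int_0^{b}d'(w)\Big[s_-(w)+s_+(-w)-w\big(R_-(w)-R_+(-w)\big)\Big]dw .
$$
Now $R_-(w)\ge1/h\ge R_+(-w)$. In particular $s_-(w)+s_+(-w)$ is nondecreasing, and it equals $2\rho$ at $w=b$. Therefore
$$
g(\alpha_-)-g(\alpha_+)\le2N\rho\,d(b).\tag{6.2}
$$

Set $\varepsilon=\kappa/H$ and $r=(1-\varepsilon)/(1+\varepsilon)$, and define $s_0$ by $\rho^n=s_0^nQ/h$. By (3.1),
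$$
\sin^n\alpha_\pm=(1\pm\varepsilon)s_0^n,\qquad s_0^n\le\frac1{1+\varepsilon},\qquad \sin^n\alpha_-\le r .\tag{6.3}
$$
Lemma 4.3 gives $H^nQ/h\le Z$. Since $Z>2$, it follows that $b=\varepsilon H\rho\le\bar w$. Moreover,
$$
\Big[\frac N{n+2}H\Big(\frac Qh\Big)^{2/n}\Big]^n\le\frac{Zq}{n+q}\Big(\frac{n+1}{n+2}\Big)^n .
$$
The right-hand side decreases in $n$, so the bracket on the left is at most $Y$. Consequently,
$$
N\rho\,d(b)\le\frac N{n+2}\rho\tan\beta=\frac N{n+2}\,\frac{H\rho^2\varepsilon}{\cos\beta}\le s_0^2\,S(r).\tag{6.4}
$$

**Step 3: Position of the rim.** Let $t$ be the height of the rim of the lower cap of $F$. The convex hull of the mirror image of $E$ is $D(\alpha_+,\pi)\subset B$. It has negative energy, and $h\le h_1(B^+)$, so its flat face lies at a negative height. Since $R_+\le1/h$ for $\pi\le\vartheta\le\pi+\beta$, we get
$$
-t<\frac{1-\cos\beta}h\le\min\Big\{\frac1h,\ \frac\varepsilon n,\ \frac{\varepsilon\rho\tan\beta}{2n}\Big\}.\tag{6.5}
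$$

This implies $\alpha_-<\pi/2$. Indeed, otherwise
$$
-t\ge|\cos\alpha_-|\ge\sqrt{1-r^{2/n}}\ge\sqrt{2\varepsilon/n}>\varepsilon/n .
$$

Next, let $\Xi=N\rho\,d(b)-t$. We have $\rho\le(1-n/h)^{1/n}\le1-1/h$, so (2.6) and (6.5) give $\Xi\le a_0$. By (6.3)–(6.5) we also have
$$
\Xi\le\Big(1+\frac\varepsilon n\Big)s_0^2S(r)\le(1+\varepsilon)^{2/n}s_0^2S(r)\le S(r).
$$

**Step 4: We show that $r>r_2$.** Since $\mathcal E(F)=0$, formula (5.1) reads
$$
P(F)=\omega Q\sin^n\alpha_-\,\big(a(\alpha_-)+\Xi\big).
$$
By (2.1), (2.6) and (6.3),
$$
r\,\frac{a(\alpha_-)+\Xi}{a_0}\ge\frac2Q\Big(\frac Nh\Big)^n\ge\sqrt{\frac2\pi}\;\Theta .
$$
The last inequality holds because $((n+1)/(n+q))^n$ decreases in $n$.

Furthermore, $n\cos^2\alpha_-\ge n(1-r^{2/n})\ge m(1-r^{2/m})$. Hence (5.4) gives $a(\alpha_-)\le\sqrt n\,A(r)$. Together with Step 3 and (2.6), this yields
$$
r\Big(A(r)+\min\Big\{\sqrt{\frac\pi2},\ \frac{S(r)}{\sqrt m}\Big\}\Big)\ge\Theta .
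$$
The left-hand side is at most $T_1$ if $r\le r_1$, and at most $T_2$ if $r_1\le r\le r_2$. By (6.1), $r>r_2$.

**Step 5: Conclusion.** We integrate Proposition 5.2 from $\alpha_-$ to $\min\{\alpha_+,\pi-\alpha_+\}$. Using (5.3) and (6.3), we obtain
$$
g(\alpha_-)-g(\alpha_+)\ge\frac{\mu n}2\big(\sin^2\alpha_+-\sin^2\alpha_-\big)=2\mu s_0^2\Lambda_n(r).
$$
The coefficients of the power series of $\Lambda_n$ in $\varepsilon$ are nonnegative and nondecreasing in $n$. So $\Lambda_n\ge\Lambda_m\ge\varepsilon$, and (6.2) and (6.4) give
$$
\mu\le\frac{S(r)}{\Lambda_m(r)}.\tag{6.6}
$$

This quotient increases with $\varepsilon$ as long as $\bar w<1$. Indeed, the bound $\bar w\ge\varepsilon$ and the binomial series give, respectively,
$$
\varepsilon\frac{d\log S}{d\varepsilon}\ge1+\Big(1-\frac1{2m}\Big)\frac{\varepsilon^2}{1-\varepsilon^2},\qquad
\varepsilon\frac{d\log\Lambda_m}{d\varepsilon}\le\frac{d\Lambda_m}{d\varepsilon}\le1+\Big(1-\frac2m\Big)\frac{\varepsilon^2}{1-\varepsilon^2}.
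$$
Since $r>r_2$, (6.6) implies $\mu\le T_3$. This contradicts (6.1). $\square$

*Proof of Theorem 1.1.* Let $(E,F)$ be a symmetric optimal couple. By Corollary 3.3 and Proposition 6.1, the two sets are convex and are separated by a hyperplane $\{z=t\}$. We may assume $t\ge0$. Then $F\subset B^+$, so
$$
h_1(B^+)\le\frac{P(F)}{|F|}=h_2(B)\le h_1(B^+).\qquad\square
$$

## 7. Rigidity and the limit $p\to1$

*Proof of Theorem 1.2.* In the preceding proof we must have $t=0$. Otherwise $F$ could be moved slightly downwards and then dilated inside $B^+$, which would lower its ratio. So both sets are Cheeger sets of half-balls, and $(-K,K)$ is the only symmetric optimal couple.

In particular, $K$ is a drop whose flat face is a disc of radius $\rho>0$ in $\{z=0\}$. The angular radius of $K\cap\{|x|=t\}$ equals $\pi/2$ for $t\le\rho$. Along the nodoid, $|x|$ is analytic and strictly monotone. Hence the angular radius is locally absolutely continuous in $(0,1)$, with values in $(0,\pi/2]$.

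Now let $(E,F)$ be any optimal couple. Then $E^*=F^*=K$, and Corollary 3.3 gives $P(E)=P(F)=P(K)$. By Theorem 2.1, both sets are rotations of $K$. Each contains half of the ball $\{|x|<\rho\}$. Since they are disjoint, their axes are opposite. $\square$

*Proof of Corollary 1.3.* The statement on eigenvalues follows from (1.1), (1.2) and Theorem 1.1.

For the eigenfunctions we drop the index $j$. We write $\lambda=\lambda_2(p;B)$, $v_\pm=u^\pm/\|u^\pm\|_p$ and $f_\pm=v_\pm^p$, all functions being extended by zero. Then $\int|\nabla v_\pm|^p=\lambda\to h$.

**Step 1: The two nodal parts.** By Hölder's inequality, $\int|\nabla f_\pm|\le p\lambda^{1/p}$. Along a subsequence, $f_\pm\to\bar f_\pm$ in $L^1$, with
$$
\int\bar f_\pm=1,\qquad |D\bar f_\pm|(\mathbb R^N)\le h,\qquad \bar f_+\bar f_-=0.
$$
By the coarea formula, $\int_0^\infty\mathcal E(\{\bar f_\pm>t\})\,dt\le0$. So each of the two functions has a nontrivial superlevel set of nonpositive energy, and any such pair of sets is optimal.

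By Corollary 3.3, no superlevel set has negative energy. Hence almost all of them have zero energy. By Theorem 1.2, after a rotation,
$$
\bar f_\pm=\frac{\chi_{\pm K}}{|K|},\qquad \int|\nabla f_\pm|\to h=|D\bar f_\pm|(\mathbb R^N).
$$

**Step 2: The two masses are equal.** Passing to a further subsequence, let $\int(u^+)^p\to\theta_0$. Since $t-t^p\le p-1$ for $t\ge0$, we have
$$
v_\pm^{p-1}|\nabla v_\pm|-|\nabla v_\pm|^p\le(p-1)v_\pm^p .
$$
The integral of the left-hand side tends to zero. Therefore $|\nabla v_\pm|^p-|\nabla f_\pm|\to0$ in $L^1$.

For $X\in C_c^\infty(B;\mathbb R^N)$, the domain variation identity for $C^1$ solutions [11] states that
$$
\int_B\big(|\nabla u|^p-\lambda|u|^p\big)\operatorname{div}X-p|\nabla u|^{p-2}\nabla u\cdot DX\,\nabla u=0 .
$$
By Step 1 and Reshetnyak's continuity theorem, this becomes in the limit
$$
\theta_0\,\delta\mathcal E(K)[X]+(1-\theta_0)\,\delta\mathcal E(-K)[X]=0 .
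$$
The nodoids do not contribute, so $\delta\mathcal E(\pm K)[X]=\pm h\int_{\{z=0,\ s<\rho\}}X\cdot e_N$. Hence $\theta_0=1/2$.

Thus $|u|^{p-1}u\to(\chi_K-\chi_{-K})/(2|K|)$ in $L^1$. Along a subsequence, $u$ has the same limit almost everywhere. Since $u$ is bounded in $BV$, the convergence holds in $L^1(B)$. $\square$
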